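# Approximating geodesics via random points in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample a $d$-dimensional Riemannian manifold at random, and join points within distance $\epsilon$, so that the mean degree is $k$. For fixed $d$, shortest paths in this graph are known to approximate geodesics as $\epsilon\to0$. We determine what happens when $d$ grows with the sample.

On any manifold of bounded geometry, for $\epsilon^2d\ll\log k$ and $k$ at most polynomial in $d$, we give an explicit asymptotic formula for the graph distance. Shortest paths converge to geodesics exactly when $\epsilon^2d\log d\ll\log k$. Their lengths become proportional to the Riemannian distance exactly when $\epsilon^2d\log^2d\ll\log k$. In particular, the time constant of continuum percolation is asymptotic to $\sqrt{d/(2\log k)}$.

On the sphere, for fixed $k$, there is also an all-or-nothing transition at $\epsilon^2d=2\log k$. On one side, the graph distance between two random points determines their Riemannian distance. On the other side, the two are asymptotically independent.

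## 1. Introduction

When a space is known only through a sample, a common way to measure distance in it is to join nearby sample points and compute shortest paths. This is the basis of the Isomap algorithm in manifold learning [20], and it is also a form of continuum first passage percolation (cf. [15]). In both subjects, one asks how the lengths of these paths compare with the true distance, and whether the paths follow geodesics.

In a fixed dimension $d$, much is known. When the mean degree $k$ diverges fast enough, the lengths converge to the true distance [2]. Davis and Sethuraman [6] proved this for a general class of costs, and showed that the minimizing paths converge too. Rates are given, for instance, in [5] and [8]. When $k$ is fixed and supercritical, graph distance in $\mathbb R^d$ is asymptotic to a multiple of Euclidean distance [21]. This multiple, the time constant, is not explicit. Dubin, Gorski and Michelen [9] recently extended the result to any fixed compact manifold.

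These theorems do not say how large the sample must be in terms of $d$. Work on random geometric graphs of growing dimension has concentrated on other questions. Examples are Penrose's theorem [19] that clusters converge to Galton–Watson trees, the detection of geometry [4], and spectral recovery of the points [11]. To our knowledge, the behavior of the geodesics has not been determined.

The aim of this article is to find when the approximation works as $d\to\infty$, and what it computes when it does not. There are three distinct thresholds. For $n$ points on the unit sphere and fixed $k$, they read as follows.

| Property | Threshold |
|---|---|
| Graph distance determines the distance of a random pair | $n^{2/d}= d/(2\log k)$ |
| Shortest paths converge to geodesics | $n^{2/d}\gg d\log d$ |
| Their lengths are proportional to distance | $n^{2/d}\gg d\log^2d$ |

Expressed in terms of $\epsilon$, the last two hold on every manifold of bounded geometry. The edges are already short once $n^{1/d}\to\infty$, so geodesics require a far larger sample than a fine mesh does. Also, the paths become correct before their lengths do. The precise statements are Theorems 2.1, 2.3 and 2.4 and Corollary 2.2.

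The mechanism is that edges in high dimension are nearly orthogonal, so that even a shortest path resembles a random walk bridge. The mean number of $s$-step paths between points at distance $\ell\epsilon$ is roughly $k^ss^{-d/2}e^{-d\ell^2/2s}$. We show that the graph distance is asymptotic to the value of $s$ at which this reaches $1$.

The difficulty is to produce a path. On a general manifold, our estimates of the mean are uncertain by a factor at least exponential in $d$, so they give only an exponentially small probability of connection. We recover the loss by growing many well separated vertices from each endpoint, and by showing that the paths between different pairs of them do not meet. The first threshold needs much more precision. There we prove an entropy inequality for path counts, a discrete analogue of Hamilton's gradient estimate [14].

Several ideas are borrowed. The coupling with branching random walk is from [19], and sprinkling is used as in [13]. Counting paths without competitors follows Martinsson [18], who compared passage times on Cartesian power graphs with a first moment bound. The convexity step in the entropy inequality is in the spirit of [16]. High-dimensional time constants on $\mathbb Z^d$ are studied in [1] and [18], and mean-field limits for first passage percolation with spatial kernels in [7].

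Section 2 contains the setting and results. Section 3 treats general manifolds, and Section 4 the sphere. The path count estimates used in both are proved in Section 5.

## 2. Setting and Results

All objects may depend on $d$, and limits are taken as $d\to\infty$. Let $M$ be a complete connected Riemannian manifold of dimension $d$. Let $\mathcal X$ be a Poisson process on $M$ whose intensity $\mu$ is a constant multiple of volume. Given $a,b\in M$, join two points of $\mathcal X\cup\{a,b\}$ when their distance is at most $\epsilon$. Put
$$\theta=\operatorname{dist}(a,b),\qquad k=\mu\{x:\operatorname{dist}(a,x)\le\epsilon\},\qquad\lambda=\log k .$$

Let $D$ be the least number of edges in a path from $a$ to $b$. Let $L$ be the least total length of such a path. A path is *optimal* if it attains $D$ or attains $L$. Let $q$ be the survival probability of the Galton–Watson process with Poisson($k$) offspring.

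*Standing assumptions.* For a fixed $K\ge2$, and except in Theorem 2.4, we assume:

- (A0) The sectional curvatures of $M$ lie in $[-1,1]$, and its injectivity radius is at least $\pi$.
- (A1) $1/K\le\theta\le K$.
- (A2) $1+1/K\le k\le d^K$.
- (A3) $\epsilon^2d/\lambda\to0$.

Examples are $\mathbb R^d$, the unit sphere and hyperbolic space. Any closed manifold satisfies (A0) after rescaling. No lower bound is placed on $\epsilon$.

### 2.1. Minimum costs

Define
$$\alpha=\frac{d\log d}{4\lambda},\qquad\beta=\frac\theta\epsilon\sqrt{\frac d{2\lambda}} .$$

**Theorem 2.1.** *We have $\mathbb P(D<\infty)=q^2+o(1)$. Conditionally on $D<\infty$, in probability,*
$$\frac D{\alpha+\sqrt{\alpha^2+\beta^2}}\to1\qquad\text{and}\qquad\frac L{\epsilon D}\to1 .$$

For $M=\mathbb R^d$, with $d$, $\theta$ and a supercritical $k$ fixed, $\epsilon D/\theta$ converges in probability as $\epsilon\to0$, given $D<\infty$ [21]. The limit $\mathfrak m_d(k)$ is the time constant. Every $k>1$ is supercritical for large $d$ [19].

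**Corollary 2.2.** *Suppose $\epsilon^2d\log^2d/(8\lambda)\to\tau\in[0,\infty]$. Conditionally on $D<\infty$, the following limits hold in probability.*

*(a) If $\tau<\infty$, then $\sqrt{2\lambda/d}\;L-\big(\sqrt\tau+\sqrt{\tau+\theta^2}\big)\to0$.*

*(b) If $\tau=\infty$, then $2\lambda D/(d\log d)\to1$, whatever the value of $\theta$.*

*Moreover, $\mathfrak m_d(k)\sim\sqrt{d/(2\log k)}$ for each fixed $k>1$.*

So a deterministic multiple of $L$ estimates the distance consistently if and only if $\tau=0$.

### 2.2. Minimizing paths

**Theorem 2.3.** *The following hold with conditional probability tending to $1$, given $D<\infty$.*

*(a) Suppose $\epsilon^2d\log d/\lambda\to0$, and fix $\delta>0$. Every optimal path $(x_0,\dots,x_s)$ satisfies, for all $i$,*
$$\operatorname{dist}(a,x_i)\le\theta i/s+\delta,\qquad\operatorname{dist}(x_i,b)\le\theta(1-i/s)+\delta .$$
*If $\limsup\theta<\pi$, then also $\max_i\operatorname{dist}(x_i,\gamma(i/s))\le\delta$, where $\gamma:[0,1]\to M$ is the minimizing geodesic from $a$ to $b$.*

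*(b) Suppose $\liminf\epsilon^2d\log d/\lambda>0$. For some fixed $\delta>0$, no optimal path lies in the $\delta$-neighborhood of a curve from $a$ to $b$ of length at most $K$.*

### 2.3. Random endpoints on the sphere

Now let $M$ be the unit sphere, let $n=\mu(M)$, and let $a,b$ be independent uniform points. Then $\sqrt d(\theta-\pi/2)$ is asymptotically standard normal. Let $W,W'$ be independent copies of $\lim_gZ_g/k^g$, where $Z_g$ is the Galton–Watson process above.

**Theorem 2.4.** *Fix $k>1$, and suppose $\epsilon^2d\to\kappa\in(0,\infty)$. In both cases below, $\mathbb P(D<\infty)\to q^2$.*

*(a) If $\kappa<2\log k$, there are nonrandom functions $\phi_d$ such that $\sqrt d\,(\phi_d(D)-\theta)\to0$ in probability, given $D<\infty$.*

*(b) If $\kappa>2\log k$, then for integers $t=\log_kn+O(1)$,*
$$\mathbb P(D>t\mid a,b)-\mathbb E\exp\Big\{-\frac{k^{t+1}}{(k-1)n}WW'\Big\}\to0$$
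*in probability. The law of $(D,\theta)$ is within $o(1)$, in total variation, of the product of its marginals.*

The law in (b) is that of the typical distance in an Erdős–Rényi graph (cf. [10]).

### 2.4. Remarks

**1.** *Sample size.* On the unit sphere, $\epsilon\sim n^{-1/d}$. This gives the table in the introduction.

**2.** *Assumption (A3).* Curvature changes the volume of an $\epsilon$-ball by a factor $e^{O(\epsilon^2d)}$. So (A3) ensures that the mean degree is $k^{1+o(1)}$ everywhere. The thresholds in Corollary 2.2 and Theorem 2.3 lie inside this range.

**3.** *Growing degree.* Assumption (A2) allows the condition $k\gg\log n$ of [6] whenever $\log n$ is polynomial in $d$. Even then $L/\theta\to\infty$, whereas $L/\theta\to1$ in fixed dimension.

**4.** *What is not covered.* We do not treat nonuniform densities, Finsler costs, nearest neighbor graphs, or the critical case $\kappa=2\log k$.

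## 3. Proof of Theorems 2.1, 2.3, and Corollary 2.2

We first set up the path counts. We then bound $D$ from below and from above, and deduce the results at the end of the section.

### 3.1. Preliminaries

We measure lengths in units of $\epsilon$. Thus $|xy|=\operatorname{dist}(x,y)/\epsilon$, $B(x,r)=\{y:|xy|\le r\}$ and $\ell=|ab|$. Positive constants $c,C$ do not depend on $d$, which is always large, and "w.h.p." means with probability tending to $1$. Our statements hold along arbitrary sequences, and hence uniformly.

This subsection and Proposition 3.3 use, in place of (A3), only
$$\epsilon^2d=O(\lambda),\qquad\mu(B(x,1))=k^{1+o(1)}\text{ uniformly in }x .$$
They therefore apply in the setting of Theorem 2.4 as well.

Let $V$ be uniform in the unit ball of $T_xM$, and let $\mathsf P(x,\cdot)$ be the law of $\exp_xV$. Let $\mathsf Q(x,\cdot)$ be normalized volume on $B(x,1)$. With $k_\pm=ke^{\pm C\epsilon^2d}$, volume comparison gives
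$$k_-\mathsf P(x,\cdot)\le\mu|_{B(x,1)}\le k_+\mathsf P(x,\cdot),\qquad\mu(B(x,r))\le k_+(re^{\epsilon r})^d.\tag{3.1}$$

Let $y=\exp_xV$ and $r=|xz|$. Let $U$ be the component of $V$ along a minimizing geodesic from $x$ to $z$. Hessian comparison gives
$$|yz|^2\le r^2-2rU+1+\epsilon(r+1),\tag{3.2}$$
$$|yz|^2\ge r^2-2rU+|V|^2-\epsilon^2(r+1)^2\quad\text{if }r\le1/\epsilon.\tag{3.3}$$
The first bound holds across the cut locus too. The density $\varphi$ of $U$ is proportional to $(1-u^2)^{(d-1)/2}$, and $\mathbb E[e^{hU}\mid|V|]\le e^{h^2/2d}$.

An $s$-step *path* is a sequence $(x_0,\dots,x_s)$ in $M$ with $|x_ix_{i+1}|\le1$. It is *present* in a point process if its interior vertices are distinct points of that process. The *mass* of a set of $s$-step paths with given endpoints is the $\mu^{s-1}$-measure of their interior vertices.

Let $N_s(x,y)$ be the mass of all $s$-step paths from $x$ to $y$. This is the $s$-th convolution power, with respect to $\mu$, of $N_1(x,y)=1\{|xy|\le1\}$. By the Mecke formula [17], the mean number of present paths with a given property is the integral, over paths, of the probability that the property holds once the path is *planted*, that is, added to the process.

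By (3.3) applied at the midpoint, $B(x,1)\cap B(y,1)$ lies in a ball of radius $0.98$ when $|xy|\ge1/2$. Hence
$$\mu(B(x,\tfrac12))\le e^{-cd},\qquad N_2(x,y)\le e^{-cd}\text{ if }|xy|\ge\tfrac12,\qquad\|N_3\|_\infty\le e^{-cd}.\tag{3.4}$$

Define $\eta_s=1+(\epsilon+1/d)\sqrt s$ and
$$\Phi(s,r)=\lambda s-\frac d2\log s-\frac{dr^2}{2s},\qquad E(s,r)=d\,\eta_s\Big(\eta_s+\frac r{\sqrt s}\Big).$$
Call an $s$-step path with $|x_0x_s|=r$ *$w$-straight* if $|x_0x_i|\le ri/s+w$ and $|x_ix_s|\le r(s-i)/s+w$ for all $i$. The next result is proved in Section 5.

**Proposition 3.1.** *Let $s\ge1$ and $r\ge0$.*

*(a) $\int_{|xy|\ge r}N_s(x,y)\,\mu(dy)\le k_+^s\exp\{-\frac d{2s}(r-2\eta_s\sqrt s)_+^2\}$.*

*(b) $\|N_s\|_\infty\le k_+^s(C\eta_s^2/s)^{d/2}$.*

*(c) If $|xy|\ge r$, then $\log N_s(x,y)\le\Phi(s,r)+CE(s,r)$.*

*(d) If $64d/\lambda\le s\le d^{3/2}$ and $|xy|=r=O(s\sqrt{\lambda/d})$, then $\log N_s(x,y)\ge\Phi(s,r)-CE(s,r)$.*

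*(e) If $|xy|=r$ and $w^2\ge CsE(s,r)/d$, then the $s$-step paths from $x$ to $y$ that are not $w$-straight have mass at most $\exp\{\Phi(s,r)-dw^2/8s\}$.*

Use (b), and for $s\le\sqrt d$ also $\|N_s\|_\infty\le k_+^{s-3}\|N_3\|_\infty$. This gives
$$\|N_s\|_\infty\le\min\{e^{-cd},\,s^{-d/2}d^{o(d)}\}\qquad\text{for }3\le s=o(d\log d/\lambda).\tag{3.5}$$

On $[d/\lambda,\infty)$, the function $\Phi(\cdot,\ell)$ starts negative and has derivative at least $\lambda/2$. Let $T$ be its zero there. The derivative is at most $5\lambda$ on $[T/2,\infty)$. Since $\lambda T\ge cd\log d$, we have $d|\log(T/d)|=o(\lambda T)$. So $\Phi(T,\ell)=0$ reads $(1+o(1))T=2\alpha+\beta^2/T$, and
$$T\sim\alpha+\sqrt{\alpha^2+\beta^2}.\tag{3.6}$$
We write $\eta=\eta_T$ and $\xi=\ell/\sqrt T$. Then $d\xi^2\le2\lambda T$. Under (A3), also $d\eta^2=o(\lambda T)$.

Finally, let $g=\lceil d^{1/4}\rceil$. Call $x$ *viable* if the graph on $\mathcal X\cup\{x\}$ has a vertex at graph distance $g$ from $x$. This event depends only on $\mathcal X\cap B(x,g)$. By Galton–Watson domination, it has probability at most $q+o(1)$. So for $\ell>2g$,
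$$\mathbb P(D<\infty)\le\mathbb P(a\text{ viable})\,\mathbb P(b\text{ viable})\le q^2+o(1).\tag{3.7}$$

### 3.2. Liminf Inequality

**Lemma 3.2.** *Fix $\delta\in(0,1)$. W.h.p., $D\ge(1-\delta)T$, and every present path from $a$ to $b$ with $s$ steps has length at least $(s-1)(1-C\lambda/d)$.*

*Proof.* The terms $N_s(a,b)$ with $s\le d/\lambda$ have vanishing sum by (3.5). Let $d/\lambda\le s\le(1-\delta)T$. In Proposition 3.1(c), use $CE(s,\ell)\le\delta d\ell^2/2s+C_\delta d\eta^2$ and $(1-\delta)/s\ge1/T$. We obtain
$$\log N_s(a,b)\le\lambda s-\frac d2\log s-\frac{d\ell^2}{2T}+o(\lambda T)\le-\frac{\delta\lambda T}2+o(\lambda T).$$
Summing over $s$ proves the first claim.

Next, $d(1-|V|)\le-d\log|V|$, which is a standard exponential variable. So the mean number of $j$-step paths in $\mathcal X$ from $a$, with length below $j(1-C\lambda/d)$, is at most $(2k_+e^{-C\lambda/2})^j\le2^{-j}$. Sum over $j=s-1\ge\ell-1$. ∎

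### 3.3. Limsup Inequality

We begin with a criterion that turns a small mass of paths into a connection. Let $m,t$ be integers with
$$d^c\le m=o(d\log d/\lambda),\qquad t\le d\log^2d/\lambda ,$$
and put $\zeta=k^{-m}e^{-d^{2/3}}$. Call a path $(x_0,\dots,x_s)$ *good* if

- (P1) $N_r(x_i,x_j)\le d^{-10}$ whenever $3\le r\le j-i$;
- (P2) $N_r(x_0,x_i)\le\zeta$ and $N_r(x_{s-i},x_s)\le\zeta$ whenever $\sqrt d\le r\le i\le s/2$.

Call $(u,v)$ *linkable* if, for some $s\le t$, the good $s$-step paths from $u$ to $v$ have mass at least $k^{-m/10}$.

**Proposition 3.3.** *Let $\ell>2$. Suppose that a pair with law $\mathsf Q^m(a,\cdot)\otimes\mathsf Q^m(b,\cdot)$ is linkable w.h.p. Then $\mathbb P(D\le t+2m)\ge q^2-o(1)$.*

*Proof.* Steps 1 and 2 concern a Poisson process $\mathcal Y$ of intensity $\mu$. Put $R=m^{1/4}$.

*Step 1: one pair.* Let $(u,v)$ be linkable, with $|uv|\ge R$. By (3.4), the $s$-step paths with more than $J$ indices $i$ such that $|x_ix_{i+2}|<1/2$ have mass at most $k_+^s(se^{-cd})^J$. Take $J=\lceil C\log^2d\rceil$ and discard these paths. Good paths of mass at least $k^{-m/10}/2$ remain.

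Shorten each remaining path by jumping, from the current vertex, to the last vertex within distance $1$ of it. Let $\mathcal H(u,v)$ be the set of resulting paths $Y=(y_0,\dots,y_p)$.

If a step of $Y$ replaces $r$ steps, integrating out the erased vertices gives a factor at most $N_r(y_l,y_{l+1})$. This factor is $1$ for $r=1$. Otherwise it is at most $d^{-10}$, by (P1) and (3.4), except for at most $J$ steps with $r=2$, where it is at most $k_+$. Summing over the choices of $r$ gives at most
$$(1+td^{-10})^t(1+tk_+)^J=e^{O(\log^3d)} .$$
Hence $\mathcal H(u,v)$ has mass at least $2k^{-m/8}$, summed over $p$.

Nonconsecutive vertices of $Y$ are more than $1$ apart. Therefore
$$N_r(y_l,y_{l'})\le d^{-10}\qquad\text{if }l'-l\ge2\text{ and }1\le r\le l'-l.\tag{3.8}$$
Plant $Y$ in $\mathcal Y$. Any other present path from $u$ to $v$ with at most $p$ steps contains a segment with interior off $Y$ that joins some $y_l,y_{l'}$, where $l'-l\ge2$, in at most $l'-l$ steps. By (3.8), this has probability at most $t^3d^{-10}\le1/2$. At most one path can be the unique shortest one, so the Mecke formula gives
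$$\mathbb P(\text{some path of }\mathcal H(u,v)\text{ is present})\ge k^{-m/8}.\tag{3.9}$$

*Step 2: many pairs.* Call $y_l$ *early* if it comes from the first half of the original path, and *late* otherwise. By (P2), an early vertex has $l<\sqrt d$ or $N_l(u,y_l)\le\zeta$. The symmetric statement holds for late vertices.

Take two linkable pairs whose four points are mutually at least $R$ apart. Suppose present paths $Y\in\mathcal H(u,v)$ and $Y'\in\mathcal H(u',v')$ meet. After reversing either path if necessary, the first vertex $y$ of $Y'$ on $Y$ is early in both, at positions $l$ in $Y$ and $l'$ in $Y'$. For given $l,l',p$, this has probability at most
$$\int N_l(u,y)N_{l'}(u',y)N_{p-l}(y,v)\,\mu(dy).$$
The integral is over those $y$ that satisfy the two early bounds and $N_{p-l}(y,v)\le1$. There are three cases.

- If $l,l'<\sqrt d$, it is at most $N_{l+l'}(u,u')$. This vanishes unless $l+l'\ge R$, and so is at most $d^{-cd}$ by (3.5).
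- If exactly one of $l,l'$ is below $\sqrt d$, it is at most $\zeta k_+^{\sqrt d}$.
- Otherwise it is at most $\zeta N_p(u,v)\le\zeta$.

Summing, the probability of a meeting is at most $k^{-m}$.

Let $H=\lceil k^{m/4}\rceil$. Take between $H/2$ and $H$ linkable pairs, with all their points mutually at least $R$ apart. Let $S$ be the largest number of vertex-disjoint present paths from their families. By (3.9),
$$\mathbb ES\ge\tfrac12Hk^{-m/8}-H^2k^{-m}\ge k^{m/9}.$$
Deleting a point lowers $S$ by at most $1$, and does so for at most $tS$ points. The Poincaré inequality for Poisson processes [17] gives
$$\operatorname{Var}S\le\mathbb E\sum_{x\in\mathcal Y}\big(S(\mathcal Y)-S(\mathcal Y\setminus\{x\})\big)^2\le t\,\mathbb ES .$$
So $S\ge d^3$ w.h.p.

*Step 3: finding the pairs.* Split $\mathcal X$ into independent processes $\mathcal X'$ and $\mathcal X''$, of intensities $(1-1/d)\mu$ and $\mu/d$. Let
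$$k'=(1-1/d)\inf_x\mu(B(x,1))=k^{1+o(1)} .$$
Run independent branching random walks from $a$ and $b$ for $m$ generations. The children of $x$ form a Poisson process of intensity $k'\mathsf Q(x,\cdot)$. Particles of generation $m$ are called leaves.

Order the particles generation by generation. Let $B_x$ be $B(x,1)$ with the unit balls about all earlier particles removed. Call the two roots *real*, and call a child of $x$ real if $x$ is real and the child lies in $B_x$. The sets $B_x$ are disjoint, so the real children of $x$ may be taken to be a thinning of $\mathcal X'\cap B_x$.

A leaf that is not real has an ancestor $x$, possibly itself, within distance $1$ of a particle $w$ that precedes the parent of $x$.

- Suppose $w$ is in the same tree. Its last common ancestor with $x$ is $j\ge2$ generations above $x$ and $j'<j$ generations above $w$. For given generations, the mean number of such configurations is at most $(k')^{m+j'-j}\|N_{j+1}\|_\infty$.
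- Suppose $w$ is in the other tree, and $x,w$ have generations $j,j'$. The mean number is then at most $(k')^mN_{j+j'+1}(a,b)$.

By (3.5), the mean number of leaves that are not real is at most $(k')^me^{-cd}$.

With probability $q^2-o(1)$, both trees have at least $(k')^m/d$ leaves. To see this, wait a large fixed number of generations and apply Chebyshev's inequality. On this event, sample $H$ leaves from each tree, uniformly and independently, and pair them in order. Each pair has the law in the hypothesis. So w.h.p. at least $H/2$ pairs are real and linkable.

The mean number of ordered pairs of leaves with a common ancestor at most $m/4$ generations back is $O(m(k')^{5m/4})$. So w.h.p. no two samples are related this closely. Given the genealogy, two samples that are not so related lie within distance $R$ with probability at most
$$\|N_{\lfloor m/4\rfloor}\|_\infty\sup_x\mu(B(x,R))\le m^{-d/4}d^{o(d)}=o(H^{-2}).$$
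Hence the pairs needed in Step 2 exist with probability $q^2-o(1)$.

*Step 4: sprinkling.* Let $U_a,U_b$ be the unions of the unit balls about the real particles of the two trees. Only points of $\mathcal X'$ in $U_a\cup U_b$ have been examined. Form $\mathcal Y$ from $\mathcal X$ outside this set. Inside it, use $\mathcal X''$ together with an independent copy of $\mathcal X'$.

Given Step 3, $\mathcal Y$ is Poisson of intensity $\mu$. Given also $\mathcal Y$, its points in $U_a\cup U_b$ belong to $\mathcal X''$ independently with probability $1/d$.

Step 2 supplies $d^3$ disjoint paths w.h.p. In the interior of each, choose a minimal segment that starts in $U_a$ and ends in $U_b$. Only the ends of this segment lie in $U_a\cup U_b$. So the segments lie in $\mathcal X$ independently, each with probability at least $d^{-2}$. W.h.p. one of them does, and then $D\le t+2m$. ∎

We apply the criterion first at moderate distances. Assumption (A1) is not used here.

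**Lemma 3.4.** *Suppose $d^{1/3}\le\ell=O(\sqrt{d/\lambda}\log d)$, and let $\Delta=d\,\eta^{1/2}(\eta+\xi)^{3/2}$. Then $\Delta=o(\lambda T)$ and*
$$\mathbb P(a,b\text{ viable},\ D>T+C\Delta/\lambda)\to0 .$$
*Also, each of $a,b$ is viable with probability $q+o(1)$.*

*Proof.* Here $\lambda T\asymp d\log d$, $\eta^2=o(\log d)$ and $\xi^2=O(\log d)$. So $d\le\Delta=o(d\log d)$. Take
$$t=\lceil T-A\Delta/\lambda\rceil,\qquad m=\lceil A'\Delta/\lambda\rceil,$$
where $A$ and then $A'$ are large constants. The constants $C$ below do not depend on them. By (3.7), it suffices to verify the hypothesis of Proposition 3.3.

We have $\mathsf Q^m\le k_-^{-m}N_m\,\mu$ and $(k_+/k_-)^m\le e^{Cd\eta^2}$. By Proposition 3.1(a), the random points $u,v$ are w.h.p. within $C\eta\sqrt T$ of $a,b$. For $r=|uv|$, it follows that
$$E(t,r)\le Cd\eta(\eta+\xi)\le C\Delta,\qquad-CA\Delta\le\Phi(t,r)\le-(A/2-C)\Delta .$$
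Let $w=C\sqrt{tE(t,r)/d}$. By Proposition 3.1(d) and (e), the $w$-straight $t$-step paths from $u$ to $v$ have mass at least $e^{-CA\Delta}\ge k^{-m/10}$. We check that they are good.

For $s\le j-i$, straightness gives $|x_ix_j|\ge(rs/t-2w)_+$. Also $dwr/t\le C\Delta$. So Proposition 3.1(c) yields
$$\log N_s(x_i,x_j)\le\frac st\Phi(t,r)-\frac d2\Big(\log s-\frac st\log t\Big)+C\Delta .$$
The right side is convex in $s$. It is at most $-cd\log d$ at $s=\sqrt d$ and at $s=t/2$. It is at most $-\Delta$ at $s=t$. Together with (3.5) for $s\le\sqrt d$, this proves (P1) and (P2). ∎

Longer distances are handled by a block argument.

**Lemma 3.5.** *Suppose $\ell/(\sqrt{d/\lambda}\log d)\to\infty$. For each $\delta>0$,*
$$\mathbb P(a,b\text{ viable},\ D>(1+\delta)T)\to0 .$$

*Proof.* Here $T\sim\beta$. Fix a large $A$. Choose an integer $I$ with $\ell_0=\ell/I\sim A\sqrt{d/\lambda}\log d$, and put $\beta_0=\beta/I$.

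Let $\gamma$ be a unit speed minimizing geodesic from $a$ to $b$, and let $\mathbf e$ be a parallel unit normal field. The map $(s,h)\mapsto\exp_{\gamma(s)}(h\mathbf e(s))$ is $3$-bi-Lipschitz on $[0,\ell]\times[0,c/\epsilon]$, for a small absolute constant $c$. For $|s-s'|\le4c/\epsilon$ this follows from Jacobi field comparison, and otherwise from minimality of $\gamma$. The images of the points $(i\ell_0,j\ell_0)$ form a grid of *sites*, of length $I$ and height at least $c'I$.

Attach to each site $z$ a region made of $J$ balls of $\mu$-measure $1$, where $J$ is a large constant. Their centers are spaced $3g$ apart on a geodesic from $z$. By Lemma 3.4 and the Mecke formula, the number of viable points of $\mathcal X$ in one ball has mean $q+o(1)$. Its second moment is at most $2$. Different balls are independent, so the region contains a viable point with probability at least $1-e^{-cJ}$. We count $a$ and $b$ as extra points in the regions of $(0,0)$ and $(I,0)$.

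Call $z$ *open* if its region contains a viable point, and every such point is joined to every viable point of each neighboring region by a path that:

- stays in $B(z,11\ell_0)$;
- has at most $5\beta_0$ steps;
- has at most $(1+2/A)\beta_0$ steps, if both sites lie on $\gamma$.

For a given pair of points, Lemma 3.4 and (3.6) give the bounds on the number of steps, except with probability $o(1)$. By Proposition 3.1(a), w.h.p. no path of at most $5\beta_0$ steps from a given point travels a distance $10\ell_0$. So, by the Mecke formula, a site is closed with probability at most $p=e^{-cJ}+o(1)$. The states have a bounded range of dependence.

Let $\mathcal C_i$ be the closed cluster of $(i,0)$, with diagonal neighbors counted as adjacent. Counting lattice animals gives $\mathbb P(|\mathcal C_i|\ge j)\le(Cp^c)^j$. Fix a small $\delta'$ and take $J$ large. With probability at least $1-\delta'$, we have $\sum_i|\mathcal C_i|\le\delta'I$, and no $\mathcal C_i$ meets the other three sides of the grid.

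Follow $\gamma$, and go around these clusters along their outer boundaries. This gives an open path from $(0,0)$ to $(I,0)$, with at most $I$ bonds on $\gamma$ and at most $16\delta'I$ others. If $a,b$ are viable, then $D\le(1+2/A+80\delta')\beta$. ∎

### 3.4. Proof of Theorem 2.1 and Corollary 2.2

By (A1)–(A3), $\ell\ge d^{1/3}$. Passing to subsequences, we may assume that Lemma 3.4 or Lemma 3.5 applies. Every point is viable with probability $q+o(1)$, by Lemma 3.4. The statements about $D$ now follow from Lemma 3.2, (3.6) and (3.7).

Clearly $L\le\epsilon D$. By Lemma 3.2, w.h.p. a path attaining $L$ has $s$ steps, where
$$s\ge D\qquad\text{and}\qquad(s-1)(1-C\lambda/d)\le L/\epsilon .$$
So $L/(\epsilon D)\to1$, which proves Theorem 2.1. We have also shown that w.h.p. the number $s$ of steps of any optimal path satisfies
$$T/2\le s\le2T,\qquad\Phi(s,\ell)\le\begin{cases}C\Delta&\text{in the case of Lemma 3.4},\\ o(\lambda T)&\text{in the case of Lemma 3.5}.\end{cases}\tag{3.10}$$

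Parts (a) and (b) of the corollary follow from $\epsilon\beta\sqrt{2\lambda/d}=\theta$ and $\epsilon\alpha\sqrt{2\lambda/d}\to\sqrt\tau$.

For the last claim, take $M=\mathbb R^d$ and $\theta=1$. For each $d$, choose $\epsilon\le1/d$ so small that $|\epsilon D-\mathfrak m_d(k)|\le1$ with conditional probability at least $1/2$. Then apply Theorem 2.1. ∎

### 3.5. Proof of Theorem 2.3

(a) The hypothesis gives $\epsilon^2T\to0$, so $\xi\to\infty$. In the first case of (3.10), $\eta$ is bounded and $\Delta=O(d\xi^{3/2})$. In the second case, $d\xi^2\sim2\lambda T$ and $\eta=o(\xi)$. In both cases,
$$\Phi(s,\ell)\le o(d\xi^2),\qquad E(s,\ell)=o(d\xi^2),\qquad\log T=o(d\xi^2).$$
Apply Proposition 3.1(e) with $w=\delta/\epsilon$. The paths that satisfy (3.10) and are not $w$-straight have total mass at most $e^{-c\delta^2d\xi^2}$. This proves the first claim.

By (A0), $M$ is a CAT(1) space (see [3, Chapter II.4]). If $\limsup\theta<\pi$ and $\delta$ is small, the triangle $a,x_i,b$ has perimeter less than $2\pi$. Comparison with the unit $2$-sphere gives $\operatorname{dist}(x_i,\gamma(i/s))\le C\sqrt\delta$. As $\delta$ is arbitrary, the second claim follows.

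(b) Now $\epsilon^2T\ge c$, $\xi\le C$ and $\eta^2\le C\epsilon^2T$. Lemma 3.4 applies, with $\Delta\le Cd\epsilon^2T$.

Fix a maximal $\delta$-separated subset of $M$, in the original metric. The $\delta$-neighborhood of a curve as in the statement lies in a chain of at most $K/\delta+1$ balls of radius $3\delta$, centered in this set. The first center is within $\delta$ of $a$, and consecutive centers are within $3\delta$ of each other. By volume comparison there are at most $e^{Cd/\delta}$ such chains. Each has $\mu$-measure at most $\delta^{-1}(C\delta/\epsilon)^d$.

Let $j=\lceil A\delta^2/\epsilon^2\rceil$, with $A$ large and then $\delta$ small. By Proposition 3.1(b),
$$\|N_j\|_\infty\,\mu(\text{chain})\le k_+^je^{-d}.$$
Apply this at times $j,2j,\dots$ in the first half of an $s$-step path. Bound the remaining part by Proposition 3.1(b). For $s$ as in (3.10), the paths from $a$ to $b$ that lie in some chain have mass at most
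$$e^{Cd/\delta}\,k_+^s(C\eta^2/s)^{d/2}e^{-d\lfloor s/2j\rfloor}\le\exp\Big\{d\epsilon^2T\Big(\frac C\delta-\frac c{A\delta^2}\Big)\Big\}.$$
For small $\delta$, the sum over $s$ vanishes. ∎

## 4. Proof of Theorem 2.4

Here $k$ is fixed, $\mu(B(x,1))=k$, and $\log n=\frac d2\log d+O(d)$. Write $N_s=k^sp_s/n$, so that $p_s$ is the density of $\mathsf Q^s$ with respect to the uniform law. Apply Proposition 3.1(b) and (d) at $s=\lceil64d/\lambda\rceil$. Further steps average $p_s$, so
$$e^{-Cd}\le p_s\le e^{Cd}\qquad\text{for all }s\ge64d/\lambda.\tag{4.1}$$

Kernels that depend only on distance commute under convolution. Also, $N_s(u,x)$ is nonincreasing in $|ux|$. Indeed, let $|ux|\le|ux'|$, and let $y\mapsto y'$ be the reflection that exchanges $x$ and $x'$. Then
$$N_{s+1}(u,x)-N_{s+1}(u,x')=\int\big(N_s(u,y)-N_s(u,y')\big)\big(N_1(y,x)-N_1(y,x')\big)\mu(dy),$$
where the integral is over the hemisphere containing $x$ and $u$. It is nonnegative by induction.

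### 4.1. An entropy inequality

Choose $\Gamma=c_0d$ with $N_3\le e^{-\Gamma}$. Put $\tilde N_s=\max\{N_s,e^{-\Gamma}\}$ and $F_s=N_3+\dots+N_s$.

**Lemma 4.1.** *Let $s\ge3$.*

*(i) $|\log\tilde N_s(u,x)-\log\tilde N_s(u,x')|\le C(1+\sqrt d\,|xx'|)$.*

*(ii) If $1\le\operatorname{dist}(u,x)\le2$, then $N_{s+1}(u,x)\le C\tilde N_s(u,x)$.*

*(iii) Let $d\le t=O(d\log d)$ and $\sigma=c_1\Gamma/t$, with $c_1$ small. For $s<t$,*
$$F_s^{1+\sigma}*N_1\le e^{-\sigma\Gamma/8t}F_{s+1}^{1+\sigma}+e^{-\sigma\Gamma/8}F_{s+1}.$$

*Proof.* Suppose $N_{s+1}(u,x)>0$. Choose $(X_0,\dots,X_{s+1})$ uniformly among paths from $u$ to $x$. By commutativity,
$$f(j)=\mathbb E\log N_j(X_i,X_{i+j})$$
does not depend on $i$. So, for $2\le j\le s$,
$$f(j+1)+f(j-1)-2f(j)=\mathbb E\log\frac{N_{j+1}(X_0,X_{j+1})\,N_{j-1}(X_1,X_j)}{N_j(X_0,X_j)\,N_j(X_1,X_{j+1})}.$$
The right side is the mutual information of $X_1$ and $X_j$ given $X_0,X_{j+1}$. Hence $f$ is convex.

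The density of $X_s$ is $h=N_s(u,\cdot)/N_{s+1}(u,x)$ on $B=B(x,1)$. Since $f(3)\le-\Gamma$, convexity gives
$$\int_Bh\log h\,d\mu=f(s)-f(s+1)\le-\frac{\log N_{s+1}(u,x)+\Gamma}{s-2}.\tag{4.2}$$

(i) If $N_{s+1}(u,x)\ge e^{-\Gamma}$, then (4.2) gives $\int_Bh\log_+h\,d\mu\le k/e$. So $h$ gives mass at most $1/2$ to every set of $\mu$-measure below a small constant. By (3.1) and the corresponding Euclidean estimate,
$$\mu(B\setminus B(x',1))\le C\sqrt d\,|xx'| .$$
Thus $\tilde N_{s+1}(u,x')\ge\frac12\tilde N_{s+1}(u,x)$ when $|xx'|\le c/\sqrt d$. This is trivially true if $N_{s+1}(u,x)<e^{-\Gamma}$. Iterate along a geodesic, and note that $\tilde N_3$ is constant.

(ii) In this range, a step from $x$ changes the distance to $u$ by $-U+O(\epsilon)$. Since $\tilde N_s$ is radial and $\epsilon\sqrt d=O(1)$, part (i) gives
$$N_{s+1}(u,x)\le C\tilde N_s(u,x)\,\mathbb Ee^{C\sqrt d|U|}\le C\tilde N_s(u,x).$$

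(iii) Norms are now taken on $B$, and the argument $u$ is omitted. By (i), $\log\tilde N_s$ is within a constant of a $C\sqrt d$-Lipschitz function. By concentration of measure on the Euclidean ball and (3.1), such a function deviates from its median by more than $z$ on a set of measure at most $Ce^{-cz^2}$. Hence $\|\tilde N_s\|_2\le C\|\tilde N_s\|_1$.

If $N_{s+1}(x)\ge e^{-\Gamma/2}$, it follows that $\int_Bh^2d\mu\le C$. Taylor expansion in $\sigma$ and (4.2) then give
$$\int_Bh^{1+\sigma}d\mu\le1-\frac{\sigma\Gamma}{2t}+C\sigma^2\le e^{-\sigma\Gamma/4t}.$$
If instead $N_{s+1}(x)<e^{-\Gamma/2}$, then $\|N_s\|_{1+\sigma}\le Ce^{-\Gamma/2}$. Apply these bounds to each term of $F_s$. Minkowski's inequality gives
$$\|F_s\|_{1+\sigma}\le e^{-\sigma\Gamma/(4t(1+\sigma))}F_{s+1}(x)+Cte^{-\Gamma/2}.$$
As $\sigma\Gamma/t\ge c/\log^2d$, this proves (iii) when $F_{s+1}(x)\ge e^{-\Gamma/4}$.

Otherwise, (i) gives $\sup_BF_s\le e^{C\sqrt d}(F_{s+1}(x)+te^{-\Gamma})\le e^{-\Gamma/8}$. Then (iii) follows from $F_s*N_1\le F_{s+1}$. ∎

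**Lemma 4.2.** *Let $m=\lceil d^\gamma\rceil$ with $0<\gamma<1/6$, and let $t=O(d\log d)$. If $1\le\operatorname{dist}(u,v)\le2$ and $N_t(u,v)\ge1$, then $(u,v)$ is linkable.*

*Proof.* Let $t'\le t$ be the first time with $N_{t'}(u,v)\ge k^{-m/20}$. Then $t'\ge d$ by (3.5), and $F_{t'}(u,v)\le Ct'k^{-m/20}$ by Lemma 4.1(ii).

Choose a $t'$-step path $X$ from $u$ to $v$ uniformly, and let $\sigma=c_1\Gamma/t'\ge c/\log d$. Use commutativity, and iterate Lemma 4.1(iii). For $3\le s\le t'$, we obtain
$$\mathbb EF_s(X_i,X_{i+s})^\sigma\le\frac{(F_s^{1+\sigma}*N_{t'-s})(u,v)}{N_{t'}(u,v)}\le d^4\Big(k^{-\sigma m/20}e^{-\sigma\Gamma(t'-s)/8t'}+e^{-\sigma\Gamma/8}\Big),$$
where $N_0$ is the identity.

By Markov's inequality and a union bound, w.h.p. every $F_s(X_i,X_{i+s})$ is at most $d^{-10}$, and those with $s\le t'/2$ are at most $e^{-\Gamma/32}\le\zeta$. So the good paths have mass at least $k^{-m/20}/2$. ∎

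### 4.2. Proof of Theorem 2.4(a)

Choose $\gamma>0$ with $3\gamma<\frac12-\frac\kappa{4\log k}$, and let $m=\lceil d^\gamma\rceil$. Fix reals $z_0<z_1<z_2<z_3$, and put $\theta_j=\pi/2+z_j/\sqrt d$. Write $N_s(\vartheta)$ for the value of $N_s$ at Riemannian distance $\vartheta$. Let $t$ be the first time with $N_t(\theta_1)\ge1$. By (4.1), $t\le\log_kn+O(d)$. We claim that
$$\mathbb P(D\le t+2m\mid\theta)\to\begin{cases}q^2&\text{if }\pi/2-O(d^{-1/2})\le\theta\le\theta_0,\\0&\text{if }\theta\ge\theta_3.\end{cases}\tag{4.3}$$

In the first case, run $m$ steps of $\mathsf Q$ from each of $a,b$, ending at $u,v$. Each step changes the separation by $-U+O(\epsilon)$, so $|uv|=\ell+o(1)$ w.h.p. Then $1\le\operatorname{dist}(u,v)\le\theta_1$. The claim follows from Lemma 4.2, Proposition 3.3 and (3.7).

For the second case, let $s<t$. Let $\Theta_s$ be the Riemannian distance from the starting point after $s$ steps of $\mathsf Q$. It is a function of the step lengths $R_i\in[0,1]$ and of the angles $\psi_i$ between the steps and the radial direction.

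These variables are independent, with densities proportional to $\sin^{d-1}(\epsilon R)$ and $\sin^{d-2}\psi$. Their joint law is therefore $(d-2)$-strongly log-concave. In one step, the new distance is $1$-Lipschitz in the old distance and $\epsilon$-Lipschitz in $(R_i,\psi_i)$. So $\Theta_s$ is $\epsilon\sqrt t$-Lipschitz.

Let $\varsigma=\epsilon\sqrt{t/(d-2)}=O(\sqrt{\log d/d})$, and let $\Psi$ be the standard normal tail. The Bakry–Ledoux isoperimetric inequality [12] says in this situation that
$$\mathbb P(\Theta_s>\vartheta)=\Psi(y)\quad\text{implies}\quad\mathbb P(\Theta_s>\vartheta+h\varsigma)\le\Psi(y+h)\text{ for }h\ge0,$$
and likewise for $-\Theta_s$. In particular, the mean distance of $\Theta_s$ from its median is at most $\varsigma$. Also,
$$\mathbb E\cos\Theta_s=(\mathbb E\cos\epsilon R_1)^s\ge\cos^t\epsilon\ge d^{-1/2+3\gamma}.$$
So the median is at most $\theta_1-d^{-1/2+2\gamma}$.

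Hence $\mathbb P(\Theta_s>\theta_1)=\Psi(y)$ with $y\ge d^{-1/2+2\gamma}/\varsigma$. Use $\Psi(y+h)\le e^{-yh}\Psi(y)$ with $h=(\theta_2-\theta_1)/\varsigma$. The band between $\theta_2$ and $\theta_3$ has uniform measure at least $c$, and $p_s$ is radially nonincreasing. Therefore
$$c\,p_s(\theta_3)\le\mathbb P(\Theta_s>\theta_2)\le e^{-d^{3\gamma/2}}\,\mathbb P(\Theta_s>\theta_1)\le e^{-d^{3\gamma/2}}p_s(\theta_1).$$
So $N_s(\theta_3)\le Ce^{-d^{3\gamma/2}}$ for $s<t$. By Lemma 4.1(ii), the next $2m+1$ steps increase this bound by at most a factor $C^{2m+1}$. Thus $\sum_{s\le t+2m}N_s(\theta_3)\to0$, which proves (4.3).

By (3.7) and (4.3), on $\{D<\infty\}$ a threshold on $D$ distinguishes $\sqrt d(\theta-\pi/2)\le z_0$ from $\sqrt d(\theta-\pi/2)\ge z_3$ w.h.p. Use these thresholds for consecutive points of a finite grid. Letting the grid become long and fine slowly enough defines $\phi_d$. ∎

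### 4.3. Proof of Theorem 2.4(b)

*Step 1: mixing.* By Laplace's formula for zonal harmonics, the eigenvalue of $\mathsf Q$ in degree $l$ is
$$e_l=\mathbb E(\cos\epsilon R+i\omega_1\sin\epsilon R)^l,$$
where $R$ is the step length and $\omega$ is uniform on the unit sphere of $\mathbb R^d$. The variable $\epsilon^{-2}(1-\omega_1^2)\sin^2\epsilon R$ lies in $[0,1]$, and its mean tends to $1$. So, for each fixed $A$,
$$|e_l|\le\exp\{-(1-o(1))\min(l\epsilon^2/2,A)\}.$$

The multiplicity of $e_l$ is at most $(d+1)^l$. The sum of the $e_l^2$, with multiplicities, is $p_2(x,x)=n/k$. Hence
$$\|p_j-1\|_\infty\le\sum_{l\ge1}(d+1)^le^{-(1-o(1))jl\epsilon^2/2}+ne^{-(1-o(1))A(j-2)}.$$
Take $A$ large. Since $\kappa>2\log k$, there is $\gamma>0$ such that
$$\|p_j-1\|_\infty\to0\qquad\text{for }j\ge j_*=(2-\gamma)\log_kn.\tag{4.4}$$

The variance of $p_s(x,\cdot)$ under the uniform law is $p_{2s}(x,x)-1$. So $p_s\to1$ in $L^2$ when $s=\log_kn+O(1)$. Also, by (3.5) and (4.1),
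$$k^{j/2}\|p_j\|_\infty/n\le e^{-cd}\qquad\text{for }3\le j<j_*.\tag{4.5}$$

*Step 2: reduction to a count.* Fix integers $m,H$. Explore the graph to depth $m$ from $a$ and from $b$. Let $\mathcal A,\mathcal B$ be the sets of vertices at depth $m$.

W.h.p. $|ab|>2m+2$, so we may treat the two explored clusters as independent, each uniformly rotated. By (3.4), w.h.p. they coincide with branching random walks whose particles are mutually at least $1/2$ apart. In particular $|\mathcal A|,|\mathcal B|$ converge to independent copies of $Z_m$. We fix the two clusters up to rotation, and average over the rotations.

Complete the unexplored part of $\mathcal X$ to an independent Poisson process $\mathcal Y$ on the whole sphere. Let $t'=t-2m$. Let $S$ count the paths from $\mathcal A$ to $\mathcal B$, present in $\mathcal Y$, that have between $t'-H$ and $t'$ steps.

After averaging over $v$, the mass of $s$-step paths from $u$ to $v$ becomes $k^s/n$ times the law of the $\mathsf Q$-walk $X$ from $u$. So the mean number of paths with fewer than $t'-H$ steps is at most $C|\mathcal A||\mathcal B|k^{-2m-H}$. For a vertex $w\ne u$ of the cluster of $u$, and for $i\ge1$, (3.4) gives $\mathbb P(|X_iw|\le1)\le e^{-cd}$. So w.h.p. no counted path has an interior vertex in the explored region.

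Apart from these errors, $\{D>t\}=\{S=0\}$. By Step 1, the conditional mean $\Lambda$ of $S$ given the exploration satisfies, in probability,
$$\Lambda=|\mathcal A||\mathcal B|\sum_{s=t'-H}^{t'}k^s/n+o(1).$$

*Step 3: Poisson approximation.* Let $\mathcal E$ be the integral, over the paths counted by $S$, of the probability that planting the path creates a second counted path. Let $G(z)$ be the conditional generating function of $S$. The Mecke formula gives $|G'-\Lambda G|\le\mathcal E$ on $[0,1]$. Integrating $(e^{-\Lambda z}G)'$ gives $|G(0)-e^{-\Lambda}|\le\mathcal E$.

Plant $X=(X_0,\dots,X_s)$, and suppose that a second counted path uses an interior vertex of $X$. Cut it into pieces at its vertices on $X$. Give index $i$ to $X_i$, index $0$ to the points of $\mathcal A$, and index $s$ to those of $\mathcal B$.

The *excess* of a piece is its number of steps minus its signed change of index. The excesses add up to at most $t'-s\le H$, and edges of $X$ have nonnegative excess. So some piece that is not an edge of $X$ has excess at most $t'-s$.

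Suppose this piece has $r$ steps and joins two given vertices whose indices differ by $i$. Put $j=r+i$, so that $r\le(j+H)/2$. Averaged over the walk, the mean number of such pieces is $k^rp_j(u,u')/n$. Here $u=u'$ if both ends lie on $X$. Otherwise $u,u'$ are distinct points, both in $\mathcal A$ or both in $\mathcal B$.

For $3\le j<j_*$, this mean is exponentially small by (4.5). For $j=2$ we must have $u\ne u'$, and (3.4) applies. For $j\ge j_*$, it is at most $2k^r/n$ by (4.4). Sum over $r\le i+t'-s$ and over the two ends, and then over the planted paths. The result is
$$\mathbb E\,\mathcal E\le C|\mathcal A||\mathcal B|\,k^{-4m}(1+|\mathcal A|+|\mathcal B|)+o(1).$$

Let $d$, then $H$, then $m$ tend to infinity. Since $Z_m/k^m\to W$, this proves the limit law.

That law and (3.7) show that $\mathbb P(D<\infty\mid a,b)\to q^2$ in probability, and that $D-\log_kn$ is tight on $\{D<\infty\}$. The limit does not depend on $a,b$, and $D$ is integer valued when finite. The total variation statement follows. ∎

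## 5. Appendix

This section proves Proposition 3.1. Below, $X_i$ denotes the walk with kernel $\mathsf P$. Note that $k_\pm^s=k^se^{O(d\eta_s^2)}$.

### 5.1. Upper Bounds on Path Counts

*Proof of (a).* Start the walk at $x$, and let $f=\sqrt{|x\cdot|^2+s}$. By (3.2) and concavity of the square root,
$$f(X_{i+1})\le f(X_i)-\frac{|xX_i|}{f(X_i)}U_{i+1}+\frac1{2\sqrt s}+\epsilon .$$
So $|xX_s|$ is at most $2\eta_s\sqrt s$ plus a martingale whose moment generating function is at most $e^{sh^2/2d}$. Apply the Chernoff bound and (3.1). ∎

*Proof of (b).* Since $k_+^{-s}\|N_s\|_\infty$ is nonincreasing, we may assume $s\le\min\{\epsilon^{-2},d^2\}$. Fix $z$. For $0<h\le1/4$, let
$$f_h(x)=e^{-hd|xz|^2/2}\,1\{|xz|\le1/\epsilon\}.$$
Use (3.3), the bound on the exponential moments of $U$, and $\mathbb Ee^{hd(1-|V|^2)/2}\le(1-h)^{-1}$. Together they give
$$\mathsf Pf_h\le e^{-hd(1/2-\epsilon^2-2/d)}f_{h'}+e^{-hd/4\epsilon^2},\qquad h'=h(1-h-2\epsilon^2).$$
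The last term covers the points with $|xz|>1/\epsilon$.

Let $h_1=1/4$ and $h_{j+1}=h_j'$. Then
$$h_j^{-1}+1\le h_{j+1}^{-1}\le(1+4\epsilon^2)h_j^{-1}+2,$$
so $c/j\le h_j\le1/j$ for $j\le s$. Also $\log(h_j/h_{j+1})\le h_j+C(h_j^2+\epsilon^2)$, so $\sum_{i<j}h_i\ge\log j-C$. Iterating,
$$\mathsf P^{s-1}f_{1/4}\le(C/s)^{d/2}+\sum_{j<s}(C/j)^{d/2}e^{-cd/j\epsilon^2}\le(C/s)^{d/2}+s(C\epsilon^2)^{d/2}.$$
As $N_1(\cdot,z)\le e^{d/8}f_{1/4}$, part (b) follows from (3.1). ∎

*Proof of (c).* If $r^2\le4s$, use (b). If $r>s$, then $N_s(x,y)=0$. Otherwise, let
$$j=\lfloor s^2/r^2\rfloor\in[1,s/4],\qquad h=r\sqrt{j/s}+2\eta_s\sqrt j\le3\eta_s\sqrt s .$$
Write $N_s(x,y)=\int N_{s-j}(x,z)N_j(z,y)\,\mu(dz)$.

Where $|zy|\ge h$, apply (a) to $N_j$ and (b) to $N_{s-j}$. Elsewhere $|xz|\ge r-h$, and we apply (a) to $N_{s-j}$ and (b) to $N_j$. Both parts are at most
$$k_+^s(C\eta_s^2/j)^{d/2}\exp\Big\{-\frac d{2s}(r-5\eta_s\sqrt s)_+^2\Big\}.$$
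Since $\log(s/j)\le Cr/\sqrt s$, this proves (c). ∎

*Proof of (e).* We may assume $r\le s$. Fix an index $i$ at which straightness fails, and fix the integer parts $r_1,r_2$ of $|xx_i|,|x_iy|$. There are at most $(s+1)^3\le e^{CE(s,r)}$ choices.

Write $r_1=ri/s+w_1$ and $r_2=r(s-i)/s+w_2$. Then $w_1+w_2\ge-2$ and $\max\{w_1,w_2\}\ge w-1$. So
$$Q:=\frac{r_1^2}i+\frac{r_2^2}{s-i}-\frac{r^2}s\ge-4+\frac{(w-1)^2}s\ge\frac{w^2}{2s}.$$
Apply (c) to the longer part of the path and (a) to the shorter part. The mass is at most
$$\exp\{\Phi(s,r)-dQ/2+Cd\eta_s\sqrt Q+CE(s,r)\}\le\exp\{\Phi(s,r)-3dQ/8+C'E(s,r)\}.$$
Summing over the choices and using the assumption on $w$ gives (e). ∎

### 5.2. Lower Bound on Path Counts

*Proof of (d).* Let $j_0=\lceil d/\lambda\rceil$, $t=s-16j_0\ge s/2$ and $\nu=r/t$. Start the walk at $x$. The components $U_i$ of its steps toward $y$ are independent, with density $\varphi$. We bring the walk to $y$ in two stages.

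*Step 1.* For $0\le i\le t$, put
$$\rho_i=\sqrt{t-i+j_0}+\nu(t-i),\qquad m_i=(t-i+j_0)^{-1/2}+\nu+\epsilon .$$
Note that $m_i=O(\sqrt{\lambda/d})$. Let $h_i=|X_iy|-\rho_i$, so that $h_0\le0$. If $h_{i-1}\le0$, then $h_i\le2$. If $h_{i-1}>0$, then (3.2) gives $h_i\le h_{i-1}-(U_i-m_i)$.

Let $\mathcal S\subset\mathbb R^t$ consist of the sequences whose terms are at most $d^{-1/3}$, and whose partial sums are at most $\sqrt{j_0}$, in absolute value. If $(U_i-m_i)\in\mathcal S$, then $|X_ty|\le4\sqrt{j_0}$, as one sees from the last time with $h_i\le0$.

The set $\mathcal S$ is symmetric. By Kolmogorov's inequality and the tail bound for $U$, we have $\mathbb P((U_i)\in\mathcal S)\ge1/2$. Also $(\log\varphi)''\ge-d(1+Cd^{-2/3})$ on $[-2d^{-1/3},2d^{-1/3}]$. Symmetry and the arithmetic–geometric mean inequality give
$$\mathbb P((U_i-m_i)\in\mathcal S)\ge\int_{\mathcal S}\prod_i\sqrt{\varphi(u_i+m_i)\varphi(u_i-m_i)}\,du\ge\exp\Big\{-\frac d2\sum_im_i^2-Cd\Big\},$$
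where we used $t\le d^{3/2}$. Expanding the squares,
$$\sum_im_i^2\le\log(t/j_0)+r^2/t+CE(s,r)/d .$$

*Step 2.* Suppose the squared distance to $y$ is at most $j$, where $3\le j\le16j_0$. If the next step has $U\ge j^{-1/2}+\epsilon$, the squared distance becomes at most $j-1$. Indeed, the right side of (3.2) is convex in $r$, so it suffices to check the values $0$ and $\sqrt j$.

With $u_j=j^{-1/2}+\epsilon+\sqrt j/d$, such a step has probability at least
$$\frac{\sqrt j}d\,\varphi(u_j)\ge c\sqrt{j/d}\,\exp\Big\{-\frac d2(u_j^2+Cu_j^4)\Big\}.$$
Since $\epsilon^2j_0=O(1)$ and $j_0=O(d)$, the product over $j$ is at least $j_0^{-d/2}e^{-Cd}$.

After these $16j_0-2$ steps, $|X_{s-2}y|\le\sqrt2$. The ball of radius $1/4$ about the midpoint then shows that $N_2(X_{s-2},y)\ge k_-4^{-d}$. Combining the two steps with (3.1),
$$\log N_s(x,y)\ge\lambda s-\frac d2\log t-\frac{dr^2}{2t}-CE(s,r).$$
Finally, $r^2/t-r^2/s\le16j_0\nu^2=O(1)$, which proves (d). ∎
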